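# THE CRITICAL CLUSTER SIZE OF THE INDIVIDUAL RECOVERY PROCESS

Claude

*Autonomous unpublished manuscript*

In the individual recovery process, each site of $\mathbb Z^d$ carries a cluster of $\kappa$ individuals, who transmit a disease at rate $\phi$ within their cluster and at rate $\lambda$ to each healthy neighboring cluster. Belhadji and Lanchier proved that, if $\phi>1$, large clusters allow an epidemic for every $\lambda>0$. We show that this conclusion holds if and only if $\phi\ge1$, and we determine how fast the critical value of $\lambda$ vanishes. For $\phi>1$ it is asymptotic to $\lambda_c(\phi-1)\phi^{-\kappa}$, where $\lambda_c$ is the critical value of the contact process. For $\phi=1$ it equals $\kappa^{-\alpha_d+o(1)}$, where $\alpha_d$ is given by the explosion time of an explicit system of differential equations. We prove that $0<\alpha_d<1$, so the mean-field order $1/\kappa$ is wrong in every dimension. The same exponent governs the limit $\phi\uparrow1$.

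## 1. Introduction

The contact process of Harris [11] places a single individual at each site of the lattice. Schinazi [14] replaced this individual by a social cluster whose members all recover together. Belhadji and Lanchier [4] then introduced the *individual recovery process* (IRP), in which they recover one at a time.

The state of the IRP is a function $\xi_t:\mathbb Z^d\to\{0,\ldots,\kappa\}$. We call the number $\xi_t(x)$ of infected individuals at $x$ the *load* of $x$, and say that $x$ is infected if its load is positive. Writing $z\sim x$ for nearest neighbors, the load of $x$ jumps as follows:
$$
\begin{aligned}
0&\to1 &&\text{at rate }\ \lambda\textstyle\sum_{z\sim x}\xi(z),\\
i&\to i+1 &&\text{at rate }\ i\phi,\qquad 1\le i<\kappa,\\
i&\to i-1 &&\text{at rate }\ i,\qquad\ \ 1\le i\le\kappa.
\end{aligned}
$$
Let $\delta_x$ be the configuration with one infected individual, located at $x$. An *epidemic may occur* if the process started from $\delta_0$ survives forever with positive probability. We write $\lambda_c(\kappa,\phi)$ for the corresponding critical value of $\lambda$, and $\kappa_c(\lambda,\phi)\le\infty$ for the smallest cluster size at which an epidemic may occur. The case $\kappa=1$ is the contact process, whose critical value is denoted by $\lambda_c$.

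*The graphical representation.* Following [4], we use three kinds of independent Poisson marks for each $i\le\kappa$.

- An $i$-arrow from $x$ to $z\sim x$ appears at rate $\lambda$ and replaces $\xi(z)$ by $\xi(z)\vee\mathbf 1\{\xi(x)\ge i\}$.
- A $\bullet_i$ at $x$ appears at rate $\phi$ and adds one to $\xi(x)$ if $i\le\xi(x)<\kappa$.
- A $\times_i$ at $x$ appears at rate 1 and subtracts one from $\xi(x)$ if $\xi(x)\ge i$.

Each of these maps commutes with the pointwise maximum $\vee$. This gives the second assertion of the next lemma (see also [15]). The first is [4], Lemma 1.1.

**Lemma 1.1.** *The IRP is attractive and monotone in its three parameters. It is additive: the process started from $\xi\vee\xi'$ is the maximum of the processes started from $\xi$ and from $\xi'$.*

*The mean-field model and earlier work.* Set
$$M=M(\kappa,\phi)=1+\phi+\cdots+\phi^{\kappa-1}.$$
The mean-field model of [4] has an endemic equilibrium exactly when $\lambda M>1$. This suggests that $\lambda_c(\kappa,\phi)$ is of order $1/M$. A comparison with a branching process, as in Seiler [15], gives the lower bound
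$$\lambda_c(\kappa,\phi)\ge 1/(2dM).\tag{1}$$
In the other direction, Theorem 5 of [4] states that $\kappa_c(\lambda,\phi)<\infty$ for all $\lambda>0$ when $\phi>1$, with no estimate of $\kappa_c$.

Belhadji, Bertacchi and Zucca [3] extended that theorem to self-regulating patches. For clusters of unbounded size, they showed that the critical value vanishes when $\phi>1$ and is positive when $\phi<1$, but their criteria do not apply at $\phi=1$. The recent extension by Belatreche, Belhadji and Lanchier [2] to asymptomatic infections also assumes a within infection rate larger than one. Seiler [15] allows the load to follow a general birth and death chain, and asks whether the critical value can vanish even though an isolated site recovers almost surely.

*The stochastic model.* In Theorems 1 and 2, limits are taken along an arbitrary sequence of pairs $(\kappa,\phi)$ with $\kappa\ge2$. When $\phi$ is far enough above 1, an infected cluster spends almost all its time with a load close to $\kappa$, and acts as a single site of a slow contact process. This leads to the following sharp form of the mean-field prediction.

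**Theorem 1.** *If $M/(\kappa\log\kappa)\to\infty$, then $\lambda_c(\kappa,\phi)\sim\lambda_c/M$.*

The picture changes when $\phi=1$. The logarithm of the load of an infected cluster is then roughly uniformly distributed, and a load $i$ persists for a time of order $i$. A load of $1/\lambda$ already keeps the neighbors infected almost all the time, so a larger load helps only by lasting longer. On the time scale $\lambda^{-e^s}$, clusters with much larger loads look like permanent sources of infection. Increasing $s$ by $ds$ turns each infected cluster into such a source with probability $ds$.

This motivates the following system. For finite $\Lambda\subset\mathbb Z^d$, let $u_A(s,x)=u^\Lambda_A(s,x)$, for $A\subset\Lambda$ and $x\in\Lambda$, solve
$$
\begin{aligned}
\partial_su_A(s,x)&=\sum_{y\in\Lambda\setminus A}u_A(s,y)\,\big[u_{A\cup\{y\}}(s,x)-u_A(s,x)\big],\\
u_A(0,x)&=\mathbf 1\{x\in A\text{ or }x\text{ has a neighbor in }A\}.
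\end{aligned}\tag{2}
$$
The vector field keeps all coordinates in $[0,1]$, so the solution exists for all $s\ge0$. Define
$$u(s,x)=\sup_\Lambda u^\Lambda_{\{0\}}(s,x),\qquad \chi(s)=\sum_{x\ne0}u(s,x),$$
$$\sigma_d=\sup\{s:\chi(s)<\infty\},\qquad\alpha_d=e^{-\sigma_d}.$$

**Theorem 2.** *If $M\to\infty$ and $M/(\kappa\log\kappa)\to0$, then $\lambda_c(\kappa,\phi)=M^{-\alpha_d+o(1)}$.*

The next result shows that the exponent is nondegenerate and that there is no dimension above which it takes its mean-field value 1.

**Theorem 3.** *For every $d\ge1$,*
$$e^{-2/d}\le\alpha_d\le\frac{2d}{2d+1}.$$
*Moreover, $1-\alpha_d\sim1/(2d)$ as $d\to\infty$.*

Together, these theorems complete Theorem 5 of [4] and make it quantitative.

**Corollary 4.** *In every dimension, $\kappa_c(\lambda,\phi)$ is finite for all $\lambda>0$ if and only if $\phi\ge1$. More precisely:*

(a) *If $\phi>1$, then $\lambda_c(\kappa,\phi)\sim\lambda_c(\phi-1)\phi^{-\kappa}$ as $\kappa\to\infty$, and*
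$$\kappa_c(\lambda,\phi)=\big\lceil\log_\phi\big((\phi-1)\lambda_c/\lambda\big)+o(1)\big\rceil\quad\text{as }\lambda\to0.$$

(b) *$\lambda_c(\kappa,1)=\kappa^{-\alpha_d+o(1)}$ as $\kappa\to\infty$, and $\kappa_c(\lambda,1)=\lambda^{-1/\alpha_d+o(1)}$ as $\lambda\to0$.*

(c) *If $\phi<1$, then $\lim_{\kappa\to\infty}\lambda_c(\kappa,\phi)>0$, and this limit equals $(1-\phi)^{\alpha_d+o(1)}$ as $\phi\uparrow1$.*

Parts (a) and (b) are Theorems 1 and 2 with $\phi$ fixed. Positivity in (c) follows from (1). For the rest of (c), let $\phi\uparrow1$, choose $\kappa=\kappa(\phi)$ so that $M$ and $\lambda_c(\kappa,\phi)$ are within a factor 2 of their limits as $\kappa\to\infty$, and apply Theorem 2.

By (b) and monotonicity, the process with $\phi=1$ and unbounded clusters survives for every $\lambda>0$, although an isolated cluster recovers almost surely. This answers Seiler's question. We do not obtain a closed form for $\alpha_d$. We also do not treat the window in which $M\to\infty$ is of exact order $\kappa\log\kappa$, where $\phi-1\sim(\log\log\kappa)/\kappa$.

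Our extinction proofs use a finite-volume criterion of the type found in Hammersley [10] and in Duminil-Copin and Tassion [7]. The survival proofs end with a comparison with oriented percolation [8], using the steering idea of Bezuidenhout and Grimmett [5]. The main new steps are the derivation of (2) and an iteration which turns the divergence of $\chi$ into survival. That iteration spends a small increase of the exponent, in the spirit of sprinkling [9].

Theorem 1 is proved in Section 2. Sections 3 and 4 contain the two halves of Theorem 2, and Theorem 3 is proved in Section 5. We write $\|x\|$ for the supremum norm, $|x|$ for the Euclidean norm, and $\Lambda_\ell=\{x:\|x\|\le\ell\}$. The *process in $\Lambda$* is obtained by keeping all sites outside $\Lambda$ healthy. Inequalities are asserted for all sufficiently late terms of the sequence $(\kappa,\phi)$.

## 2. Proof of Theorem 1

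We begin with tools that hold for all $\phi>0$ and will also serve in the later sections.

*Outbreaks.* Let $X_t$ be the load of an isolated cluster, $P_i$ its law when $X_0=i$, and $\tau$ its hitting time of 0. On $\{1,\ldots,\kappa\}$, the chain killed at time $\tau$ is reversible with respect to
$$\pi(i)=\phi^{i-1}/i,$$
and the edge $\{i,i+1\}$ has conductance $\phi^i$ for $0\le i<\kappa$. For $0<a\le\infty$ and $i\ge1$, put
$$G_a(i)=\int_0^\infty e^{-t/a}P_1(X_t=i)\,dt,\qquad H_a=\sum_iG_a(i).$$
Under $P_i$, the density of $\tau$ at $t$ is $P_i(X_t=1)=P_1(X_t=i)/\pi(i)$. Hence
$$G_a(i)=\pi(i)\,E_i\big[e^{-\tau/a}\big].\tag{3}$$
In particular $H:=H_\infty=\sum_i\pi(i)=E_1\tau$, while $M=\sum_ii\pi(i)$.

An *outbreak* at $y$ is an excursion of $\xi_t(y)$ away from 0. Arrows have no effect on an infected cluster, so each outbreak is a copy of $X$. Suppose that $\xi_0(y)\le1$. Let $n_a(y)$ be the expected sum of $e^{-t/a}$ over the starting times $t\ge0$ of the outbreaks at $y$. The strong Markov property at these times gives
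$$\int_0^\infty e^{-t/a}P(\xi_t(y)=i)\,dt=n_a(y)\,G_a(i),\qquad i\ge1.\tag{4}$$

**Lemma 2.1.** *Suppose that, for some $\ell\ge1$, the process in $\Lambda_\ell$ started from $\delta_0$ satisfies $\nu:=\sum_{\|y\|=\ell}n_\infty(y)<1$. Then there is no epidemic on $\mathbb Z^d$.*

*Proof.* Let $\xi'$ be the process in $\Lambda_\ell$, which dies out almost surely. Let $(y_k,t_k)$ be the starting points of its finitely many outbreaks on $\{\|y\|=\ell\}$. Let $\xi^k$ be the process on $\mathbb Z^d$ started from $\delta_{y_k}$ at time $t_k$, using the same marks.

During the $k$th outbreak we have $\xi'_t(y_k)\le\xi^k_t(y_k)$. Thus any arrow by which $\xi'$ could infect a site outside $\Lambda_\ell$ is also available to some $\xi^k$. By additivity, the process on $\mathbb Z^d$ started from $\delta_0$ equals $\xi'_t\vee\bigvee_{t_k\le t}\xi^k_t$. The $t_k$ are stopping times, so its survival probability $\vartheta$ satisfies $\vartheta\le\nu\vartheta$. Hence $\vartheta=0$. $\square$

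*Comparison with the contact process.* For the rest of this section, assume that $M/(\kappa\log\kappa)\to\infty$. Then $\phi>1$ and $\phi^\kappa\ge M/\kappa\to\infty$.

**Lemma 2.2.** *For each $\varepsilon\in(0,1)$, we have $\sum_{i\le(1-\varepsilon)\kappa}\pi(i)=o(H)$. Consequently $M\sim\kappa H$.*

*Proof.* By convexity, $\pi(i)-1/i=(\phi^{i-1}-1)/i$ is nondecreasing in $i$. The sum in the statement is therefore at most $\log\kappa+\phi^{(1-\varepsilon)\kappa-1}$. Keeping the last $\lceil\varepsilon\kappa/2\rceil$ terms of $M$ shows that
$$M/\kappa\ge(\varepsilon/2)\,\phi^{(1-\varepsilon/2)\kappa-1}.$$
So the sum is $o(M/\kappa)$, and $M/\kappa\le H$. The second claim follows from $M=\sum_ii\pi(i)$. $\square$

Fix $\beta>0$ and take $\lambda=\beta/(\kappa H)$. By Lemma 2.2, it suffices to prove extinction when $\beta<\lambda_c$ and survival when $\beta>\lambda_c$. Put
$$\theta=E_\kappa\tau,\qquad f(i)=E_i\tau/\theta,\qquad R=\sum_{i=0}^{\kappa-1}\phi^{-i}.$$
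The increments $E_{i+1}\tau-E_i\tau=\phi^{-i}\sum_{j>i}\pi(j)$ are positive and decreasing, so $f$ is increasing and concave. Summing them over $i\le\kappa/2$ with the help of Lemma 2.2, and then over $i\ge\kappa/2$, we obtain
$$i/\kappa\le f(i)\le1,\qquad \theta\ge RH/4,\qquad f(\lceil\kappa/2\rceil)\ge1-4\phi^{-\kappa/2}\to1.\tag{5}$$

Fix a finite set $\Lambda$. Let $\mathcal L$ be the generator of the IRP in $\Lambda$, and $\mathcal C$ that of the contact process in $\Lambda$ with parameter $\beta$. Let $A(\xi)$ be the set of infected sites, and
$$D(\xi)=\sum_{x\in A(\xi)}\big(1-\xi(x)/\kappa\big).$$
A function $g$ on the subsets of $\Lambda$ extends uniquely to a function on $[0,1]^\Lambda$ that is affine in each coordinate. We set $\hat g(\xi)=g(f\circ\xi)$.

**Lemma 2.3.** *There is a constant $C=C(\Lambda,\beta)$ such that*
$$|\hat g(\xi)-g(A(\xi))|+|\theta\mathcal L\hat g(\xi)-\mathcal Cg(A(\xi))|\le C\|g\|_\infty D(\xi).$$

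*Proof.* The generator of $X$ maps $\theta f$ to $-1$ on $\{1,\ldots,\kappa\}$, and $\lambda\theta f(1)=\lambda H=\beta/\kappa$. Since each transition changes a single coordinate,
$$\theta\mathcal L\hat g(\xi)=\sum_{x\in\Lambda}\partial_xg(f\circ\xi)\Big[-\mathbf 1\{\xi(x)\ge1\}+\beta\,\mathbf 1\{\xi(x)=0\}\sum_{z\sim x}\xi(z)/\kappa\Big].$$
Replacing $f\circ\xi$ and $\xi/\kappa$ by the indicator of $A(\xi)$ turns the right side into $\mathcal Cg(A(\xi))$. By (5), both vectors are within $\ell^1$ distance $D(\xi)$ of that indicator. $\square$

Call a cluster *full* if its load is at least $\kappa/2$. The next lemma is an averaging principle; see [12] for a related one with fast ergodic internal dynamics.

**Lemma 2.4.** *Start the IRP in $\Lambda$ with the clusters of a fixed set $A_0$ full and all others healthy. Then the set of full clusters at time $\theta t$ converges, in finite-dimensional distributions, to the contact process in $\Lambda$ with parameter $\beta$ started from $A_0$.*

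*Proof.* Let $k_t(i,j)=P_i(X_t=j)/\pi(j)$. By the spectral theorem, $k_t(i,j)^2\le k_t(i,i)k_t(j,j)$, and $k_t(j,j)$ is nonincreasing in $t$. The integral of $k_t(j,j)$ over $t$ is the resistance between $j$ and 0, which is at most $R$. Hence $k_t(i,j)\le R/t$.

New outbreaks start at rate at most $2d\lambda\kappa$ at each site. So, for any initial state and $j\ge1$,
$$P(\xi_{\theta t}(x)=j)\le\pi(j)\Big(\frac R{\theta t}+2d\lambda\kappa\Big)\le\frac{\pi(j)}H\Big(\frac4t+2d\beta\Big).$$
By Lemma 2.2, $ED(\xi_{\theta t})\to0$ for each $t>0$, uniformly in $\xi_0$.

Let $g_t=e^{t\mathcal C}g$ and apply Dynkin's formula to $\hat g_{t-s}(\xi_{\theta s})$ for $0\le s\le t$. By Lemma 2.3 and bounded convergence,
$$Eg(A(\xi_{\theta t}))-\hat g_t(\xi_0)\to0$$
uniformly in $\xi_0$. If all infected clusters of $\xi_0$ are full, then $\hat g_t(\xi_0)=g_t(A(\xi_0))+o(1)$ by (5). Since $ED(\xi_{\theta t})\to0$, all infected clusters are again full at time $\theta t$ with probability tending to 1. The Markov property completes the proof. $\square$

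*Extinction for $\beta<\lambda_c$.* Take $\Lambda=\Lambda_\ell$. Let $g^y(A)$ be the expected total time during which $y$ is infected, for the contact process in $\Lambda$ started from $A$. Then $\mathcal Cg^y(A)=-\mathbf 1\{y\in A\}$ and $\theta\hat g^y(\delta_0)=Hg^y(\{0\})$.

Apply Dynkin's formula to the IRP in $\Lambda$, started from $\delta_0$ and run until it dies out. By Lemma 2.3 and (4),
$$\big|Hg^y(\{0\})-Hn_\infty(y)\big|\le C\,E\int_0^\infty D(\xi_t)\,dt=C\,(H-M/\kappa)\sum_{x\in\Lambda}n_\infty(x).$$
Here $H-M/\kappa=o(H)$. Summing over $y$ shows that $\sum_xn_\infty(x)$ is bounded, and it follows that $n_\infty(y)\to g^y(\{0\})$.

For the subcritical contact process on $\mathbb Z^d$ started from one site, the expected number of infected sites is integrable in time [1, 6]. Therefore $\sum_{\|y\|=\ell}g^y(\{0\})<1$ for some $\ell$, and Lemma 2.1 applies.

*Survival for $\beta>\lambda_c$.* We use the block condition of Bezuidenhout and Grimmett [5], in the form of [13], Part I, Theorem 2.12 and Proposition 2.22. For every $\varepsilon>0$, there are $n<a$ and $b$ with the following property. For each $(x,s)\in\Lambda_a\times[0,b]$, start the contact process in $\Lambda_{5a}$ from $x+\Lambda_n$ at time $s$. Then, with probability at least $1-\varepsilon$, it contains $y+\Lambda_n$ at some time $t\in[5b,6b]$ for some $y\in[a,3a]\times[-a,a]^{d-1}$.

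For a given $s$, this probability still exceeds $1-2\varepsilon$ when the elapsed time $t-s$ is restricted to a suitable finite subset of the open interval $(5b-s,6b-s)$. The same subset serves for all nearby values of $s$. By compactness and Lemma 2.4, the IRP satisfies the block condition with error $3\varepsilon$, with time measured in units of $\theta$ and with full clusters in place of infected sites.

When the error is below a constant independent of $n,a,b$, the block condition implies survival by comparison with oriented percolation ([13], Part I, Theorem 2.23). That comparison uses only attractiveness, lattice symmetry, the strong Markov property and the independence of marks in disjoint regions, so it applies to the IRP. Finally, the process started from $\delta_0$ makes all clusters of $\Lambda_n$ full with positive probability. This proves Theorem 1. $\square$

## 3. Proof of Theorem 2: extinction

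In this section and the next, $M\to\infty$ and $M=o(\kappa\log\kappa)$. The chain $X$ is nearly critical up to the load
$$N=\min\big(\kappa,\,1/|\phi-1|\big).$$
We first check that
$$\log N\sim\log M\qquad\text{and}\qquad\sum_{i>N}\pi(i)=o(\log N).\tag{6}$$

If $\phi\le1$, then $(1-e^{-1})N\le M\le N$, and the sum is at most $M/N\le1$.

If $\phi>1$, then $\kappa+(\phi-1)\kappa(\kappa-1)/2\le M\le\kappa\log\kappa$, so $(\kappa-1)/(2\log\kappa)\le N\le\kappa$. Since $\pi(i)-1/i$ is nonnegative and nondecreasing, Chebyshev's sum inequality gives $\sum_i(\pi(i)-1/i)\le2M/\kappa$. The sum in (6) is thus at most $2M/\kappa+O(\log\log\kappa)=o(\log N)$. This proves (6).

Fix $\sigma\in(0,\infty)$ and set
$$L=e^{-\sigma}\log N,\qquad\lambda=e^{-L},\qquad m=\lceil1/\lambda\rceil.$$
By (6), Theorem 2 follows once we prove extinction for $\sigma<\sigma_d$ and survival for $\sigma>\sigma_d$.

*Random walk estimates.* In any finite set $\Lambda$, the IRP started from $i\delta_z$ is dominated by the sum of $i$ independent copies started from $\delta_z$. Indeed, suppose that the IRP lies below the sum, and consider a site where they agree. There the downward rates are equal, and the upward rate of the sum is at least that of the IRP, so the usual coupling preserves the order. Therefore
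$$P_{i\delta_z}(\xi_t(y)\ge1)\le i\,P_{\delta_z}(\xi_t(y)\ge1).\tag{7}$$

**Lemma 3.1.** *If $a\le N/2$, then $\sum_iiG_a(i)\le2a$. Uniformly in $1\le a\le\infty$ and $h\ge1$,*
$$\sum_{i\ge h}G_a(i)=\log^+\frac{a\wedge N}h+o(L).$$

*Proof.* The first claim follows from $E_1X_t\le e^{t/N}$.

Let $a\le N/L$. Then $\pi(i)=(1+O(1/L))/i$ for $i\le a$, and $\sum_{i>a}G_a(i)\le2$. In particular $H_a=O(L)$. Applying (7) to a single site gives $1-E_ie^{-\tau/a}\le iH_a/a$. Hence, by (3),
$$G_a(i)=(1+O(1/L))/i\qquad\text{for }i\le a/L^2.$$
The terms with $a/L^2<i\le a$ contribute $O(\log L)$. This proves the formula for $a\le N/L$.

For larger $a$, use $G_{N/L}\le G_a\le\pi$, together with (6) and the bound $\pi(i)\le e/i$ for $i\le N$. $\square$

**Lemma 3.2.** *For $1\le i\le N/2$ and $t>0$,*
$$P_i(X_s\le i/2\text{ for some }s\le t)\le32\,t/i.$$

*Proof.* While $i/2<X<2i$, the drift of $(X-i)^2$ is
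$$2(X-i)(\phi-1)X+(1+\phi)X\le8i.$$
On leaving this interval, $(X-i)^2\ge i^2/4$. Optional stopping gives the bound. $\square$

*Sources.* A *source of strength $j$* is a site at which we suppress the recoveries that would bring the load below $j$. The marks still act additively and monotonically. Note that, as long as the load of a site happens to stay at least $j$, declaring that site a source of strength $j$ changes nothing.

Unless stated otherwise, strengths lie in $[m,\kappa]$, and a process with sources starts from its smallest configuration. It is then stochastically increasing in time. Formula (4) remains valid at sites that are not sources.

Fix a finite set $\Lambda$. In the rest of this section, constants and $o(1)$ terms may depend on $\Lambda$, but not on the strengths. Let $S_a$ be an independent exponential time with mean $a$. For the process in $\Lambda$ with source set $A$, put
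$$\rho_a^A(x)=P(\xi_{S_a}(x)\ge1).$$
By (4), for $y\notin A$ and $i\ge1$,
$$a\rho_a^A(y)=n_a(y)H_a,\qquad P(\xi_{S_a}(y)=i)=\rho^A_a(y)\,G_a(i)/H_a.\tag{8}$$
For the process in $\Lambda$ without sources, put
$$w_a(x,y)=\int_0^\infty e^{-t/a}P_{\delta_x}(\xi_t(y)\ge1)\,dt.$$
We work on the time scales
$$a_s=\exp(Le^s)/L,\qquad0\le s\le\sigma,$$
which run from $a_0=1/(\lambda L)$ to $a_\sigma=N/L$.

**Lemma 3.3.** *We have $w_{a_0}(x,y)/L\to\mathbf 1\{x=y\}$ and $w_\infty(x,y)=O(L)$. Moreover, let $0\le s<s+\varepsilon\le\sigma$, $a=a_s$ and $b=a_{s+\varepsilon}$. Then, with sources of strength $\kappa$,*
$$w_b(x,y)\le w_a(x,y)+\sum_{z\in\Lambda}w_b(x,z)\big(\varepsilon\rho_a^{\{z\}}(y)+o(1)\big).\tag{9}$$
*If $s+\varepsilon=\sigma$, then (9) also holds with $b=\infty$.*

*Proof.* Start from $\delta_x$. Outbreaks at $y$ begin at rate at most $\lambda\sum_{z\sim y}\xi(z)$. So (4) and Lemma 3.1 give
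$$\sum_yn_{a_0}(y)\le1+\frac{4d}L\sum_yn_{a_0}(y).$$
Since $n_{a_0}(x)\ge1$ and $H_{a_0}\sim L$, the first claim follows.

Next we prove (9) under the assumption that $w_a=O(L)$. The resolvents $\mathcal R_ag(\xi)=\int_0^\infty e^{-t/a}E_\xi g(\xi_t)\,dt$ satisfy $\mathcal R_b=\mathcal R_a+(1/a-1/b)\mathcal R_b\mathcal R_a$. Apply this to $g=\mathbf 1\{\xi(y)\ge1\}$. Additivity and (4) yield
$$w_b(x,y)\le w_a(x,y)+\sum_z\frac{w_b(x,z)}{H_b}\sum_iG_b(i)\,P_{i\delta_z}(\xi_{S_a}(y)\ge1).$$
By (7), the last probability is at most $iw_a(z,y)/a$. So the terms with $i\le a/L$ contribute $O(1)=o(H_b)$ to the inner sum. For $i>a/L$, bound the probability by $\rho_a^{\{z\}}(y)$. By Lemma 3.1,
$$\sum_{i>a/L}G_b(i)/H_b\to1-e^{-\varepsilon}\le\varepsilon.$$
This gives (9).

If $\varepsilon|\Lambda|\le1/2$, summing (9) over $y$ shows that $w_b=O(L)$ as well. Finitely many such steps lead from $a_0$ to $\infty$. Hence $w_\infty=O(L)$, and the assumption $w_a=O(L)$ always holds. $\square$

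We can now derive the differential equations.

**Lemma 3.4.** *For $0\le s<\sigma$, we have $\rho^A_{a_s}(x)\to u_A^\Lambda(s,x)$, uniformly in the strengths.*

*Proof.* Let $\Delta(s)=\limsup\max|\rho^A_{a_s}(x)-u_A(s,x)|$, where the maximum is over $A$, $x$ and the strengths. Both quantities equal 1 when $x\in A$.

Take first $a=a_0$ and $x\notin A$. If $x$ has a neighbor in $A$, it becomes infected at rate at least $\lambda m\ge1$ whenever it is healthy. Thus $n_a(x)\ge a(1-\rho_a^A(x))$, and (8) gives $1-\rho_a^A(x)\le1/H_a$. If $x$ has no neighbor in $A$, then $n_a(x)\le2\lambda a\sum_{z\sim x}n_a(z)$, so $\rho_a^A(x)\le4d/L$. Hence $\Delta(0)=0$.

Now let $a=a_s$ and $b=a_{s+\varepsilon}$, where $s+\varepsilon<\sigma$. Consider the process with source set $A$ at time $S_b$, and let
$$Z=\{y\in\Lambda\setminus A:\xi_{S_b}(y)\ge aL^2\}.$$
By (8) and Lemma 3.1, for $y\notin A$,
$$
\begin{aligned}
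P(y\in Z)&=(1-e^{-\varepsilon})\rho_b^A(y)+o(1),\\
P\big(a/L^2\le\xi_{S_b}(y)<aL^2\big)&=o(1).
\end{aligned}\tag{10}
$$

We claim that
$$P(|Z|\ge2)\le|\Lambda|^2\varepsilon^2+o(1).\tag{11}$$
For $y\notin A$, the load $\xi_t(y)$ is at most the load $Y_t(y)$ of an isolated source of strength 1 driven by the marks $\bullet$ and $\times$ at $y$. The chains $Y(y)$ are independent and stochastically increasing in time. Each is a concatenation of outbreaks, so $Y_{S_{b'}}(y)$ has law $G_{b'}/H_{b'}$, as in (8). Taking $b'=bL^2$, we get
$$P(Y_{bL}(y)\ge aL^2)\le e^{1/L}P(Y_{S_{b'}}(y)\ge aL^2)\le\varepsilon+o(1).$$
Since $P(S_b>bL)\to0$, this proves (11).

The law of $S_b$ is the mixture of the laws of $S_a$ and $S_b+S_a$ with weights $a/b$ and $1-a/b$. So, up to an error $o(1)$, we may compute $\rho_b^A(x)$ by running the process for a further time $S_a$ after $S_b$. We bound it from both sides during this period.

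- By Lemma 3.2, with probability $1-o(1)$ every site of $Z$ keeps a load above $aL^2/2\ge m$. The process then dominates the one restarted at time $S_b$ with sources of strength $m$ on $A\cup Z$.
- By additivity, the process is at most the maximum of two processes restarted at time $S_b$. The first has sources of strength $\kappa$ on $A\cup Z$. The second has no sources and starts from the restriction of $\xi_{S_b}$ to $\Lambda\setminus(A\cup Z)$. By (10), its initial loads are all below $a/L^2$ with probability $1-o(1)$. In that case, by (7) and Lemma 3.3, it is nonzero at $x$ after time $S_a$ with probability at most $\sum_zw_a(z,x)/L^2=o(1)$.

It follows that
$$|\rho_b^A(x)-E\,u_{A\cup Z}(s,x)|\le\Delta(s)+o(1).$$
By (10) and (11),
$$E\,u_{A\cup Z}(s,x)=u_A(s,x)+\varepsilon\sum_{y\in\Lambda\setminus A}\rho_b^A(y)\big[u_{A\cup\{y\}}(s,x)-u_A(s,x)\big]+O(\varepsilon^2)+o(1).$$
These two estimates show in particular that $|\rho_b^A(y)-u_A(s,y)|\le\Delta(s)+O(\varepsilon)+o(1)$. Substituting this into the sum and comparing with (2), we obtain
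$$\Delta(s+\varepsilon)\le(1+C\varepsilon)\Delta(s)+C\varepsilon^2,$$
where $C$ depends only on $\Lambda$. Dividing $[0,s]$ into $k$ equal steps gives $\Delta(s)\le Ce^{Cs}s^2/k$ for every $k$. Hence $\Delta(s)=0$. $\square$

Since $\sigma$ is arbitrary, Lemma 3.4 transfers monotonicity and additivity to the solution of (2) for all $s\ge0$:
$$u_A^\Lambda(s,x)\text{ is nondecreasing in }s,\ A\text{ and }\Lambda,\qquad u^\Lambda_{A\cup A'}\le u^\Lambda_A+u^\Lambda_{A'}.\tag{12}$$
In particular, $u^\Lambda_{\{z\}}(s,y)\uparrow u(s,y-z)$ as $\Lambda\uparrow\mathbb Z^d$, and $\chi$ is nondecreasing.

*Extinction for $\sigma<\sigma_d$.* The matrix $\Gamma(z,y)=u(\sigma,y-z)$ on $\mathbb Z^d$ has finite row sums $1+\chi(\sigma)$. Choose $k$ so that $\varepsilon=\sigma/k$ satisfies $\varepsilon(1+\chi(\sigma))<1$.

Take $\Lambda=\Lambda_\ell$. For $j<k$, let $\bar w_j$ be the entrywise upper limit of $w_{a_{j\varepsilon}}/L$, and let $\bar w_k$ be that of $w_\infty/L$. Extend these matrices by zero outside $\Lambda$. By Lemmas 3.3 and 3.4, they are finite, and
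$$\bar w_0\le I,\qquad\bar w_{j+1}\le\bar w_j+\varepsilon\bar w_{j+1}\Gamma.$$
Iterating gives
$$\bar w_k\le Q:=\Big(\sum_{n\ge0}(\varepsilon\Gamma)^n\Big)^k.$$
The matrix $Q$ has finite row sums and does not depend on $\ell$. So we can fix $\ell$ with $\sum_{\|y\|=\ell}Q(0,y)<1$. Since $n_\infty(y)=w_\infty(0,y)/H$ and $H\sim e^\sigma L$, Lemma 2.1 shows that there is no epidemic. $\square$

## 4. Proof of Theorem 2: survival

Assume now that $\sigma>\sigma_d$. By Lemma 3.4, one source can keep a large expected number $\mu$ of clusters infected, on a time scale well below $N$. We show that $\mu$ can be doubled at a cost of order $\sqrt L+L/\mu$ in the logarithm of the time scale. These costs are small enough to let $\mu$ grow to $L^2$, at which point a block argument applies.

In this section, $c$ and $C$ denote positive constants depending only on $d$ and $\sigma$, and
$$K=\exp\sqrt L.$$

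**Lemma 4.1.** (i) *If $h\ge2$ is an integer and $h\le t\le N/200$, then*
$$P_h(X_s>h/2\text{ for all }s\le t)\ge ch/t.$$

(ii) *There is a constant integer $B\ge1$ such that, for all integers $1\le h\le N/L$,*
$$c/h\le P_1(X_s\ge h\text{ for all }s\in[Bh,4Bh])\le C/h.$$

*Proof.* Let $\tau_k$ be the hitting time of $k$. Below level $N$, the conductances lie in $[1/4,e]$. So, for $0\le j<i\le k\le N$, the probability $P_i(\tau_k<\tau_j)$ is within a constant factor of $(i-j)/(k-j)$.

For (i), the chain reaches $k=\lceil64t\rceil$ before $\lfloor h/2\rfloor$ with probability at least $ch/t$. By Lemma 3.2, it then stays above $k/2$ for a time $t$ with probability at least $1/2$.

The upper bound in (ii) holds because the chain must reach $h$. For the lower bound, we have $P_1(\tau_{2h}<\tau)\ge c/h$, while
$$E_1[\tau_{2h};\tau_{2h}<\tau]\le\sum_{i<2h}\pi(i)P_i(\tau_{2h}<\tau)\le C.$$
By Markov's inequality, $P_1(\tau_{2h}\le Bh)\ge c/(2h)$ if $B$ is large enough. Now apply (i) from level $2h$ with $t=4Bh$. $\square$

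*The cloud of a source.* The *cloud* of radius $\ell$ is the process in $\Lambda_\ell$ with a source of strength $m$ at the origin. Let $p_T(y)$ be the probability that $y$ is infected in the cloud at time $T$, and put
$$p_T(W)=\sum_{y\in W}p_T(y),\qquad\mu(\ell,T)=p_T(\Lambda_\ell\setminus\{0\}).$$
These quantities are nondecreasing in $\ell$ and $T$.

The cloud *launched at $(x,t)$* is its translate to $x+\Lambda_\ell$, built from the marks after time $t$. Any process on a region containing $x+\Lambda_\ell$ dominates this cloud for as long as its own load at $x$ stays at least $m$.

In the next two lemmas we assume that
$$|\Lambda_\ell|\le\sqrt K,\qquad T\ge m,\qquad W\subset\Lambda_\ell\setminus\{0\},\qquad p_T(W)\ge2.$$
We also fix an integer $h$ with $KT\le h\le N/L$, and put $t=2Bh$.

**Lemma 4.2.** *With probability at least $1-\exp(-c\,p_T(W)/L)-e^{-L}$, some site of $W$ has load at least $h$ in the cloud throughout $[t,2t]$.*

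*Proof.* Remove from $W$ the sites with $p_T(y)<1/\sqrt K$. This reduces $p_T(W)$ by at most a factor 2.

Let $O_y$ be the time during which $y$ is infected in $[0,Bh]$. This interval contains $n=\lfloor Bh/(2T)\rfloor\ge Bh/(4T)\ge K/4$ disjoint periods of length $2T$. Launch a new cloud at the origin at the start of each period. This bounds $O_y$ from below by a sum of $n$ independent variables, each with values in $[0,2T]$ and mean at least $Tp_T(y)$. With $r_y=Bh\,p_T(y)/8$, the Chernoff bound gives
$$P(O_y<r_y\text{ for some }y\in W)\le\sqrt K\exp(-\sqrt K/64)\le e^{-L}.\tag{13}$$

Call an outbreak *good* if its load is at least $h$ at all ages in $[Bh,4Bh]$, and let $\gamma$ be the probability of this event. Let $U_y$ be the total duration of the outbreaks at $y$ that precede the first good one.

A process with the law of the cloud can be built by giving each site $y\ne0$ its own sequence of independent copies of $X$ started from 1, to be used in turn as its outbreaks. Hence the $U_y$ are independent. Each outbreak has mean duration $H$. Decomposing according to the index of the first good outbreak and using Markov's inequality, we get
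$$P(U_y<r_y)\ge\gamma\sum_{j\ge0}\big(1-j\gamma-jH/r_y\big)^+.$$
By Lemmas 4.1 and 3.1, $c/h\le\gamma\le C/r_y$ and $H\le CL$. Therefore
$$P(U_y<r_y)\ge c\gamma r_y/L\ge c\,p_T(y)/L.$$

By independence and (13), with the probability stated in the lemma there is $y\in W$ such that $U_y<r_y\le O_y$. A good outbreak has then started at $y$ by time $Bh$, and its load is at least $h$ throughout $[2Bh,4Bh]$. $\square$

When $p_T(W)$ is much smaller than $L$, this bound is weak. It can be improved by waiting longer.

**Lemma 4.3.** *Let $q=\min(1,p_T(W)/L)$, and let $n\ge2$ be an integer with $nt\le N/L$. The probability that no site of $W$ has load greater than $h/2$ in the cloud at time $nt$ is at most $C/(q\log n)$.*

*Proof.* Let $F_j$ be the event that no site of $W$ has load greater than $h/2$ at time $jt$. Its probability is nonincreasing in $j$.

For $0\le j<n$, let $E_j$ be the event that $F_j$ occurs, some site of $W$ has load at least $h$ at time $(j+1)t$, and the first such site in lexicographic order keeps a load greater than $h/2$ until time $nt$. The events $E_j$ are disjoint, because $E_j$ excludes $F_i$ for $j<i\le n$.

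Since $q\ge2/L$, the probability in Lemma 4.2 is at least $cq$. By the Markov property, attractiveness and Lemma 4.1(i),
$$1\ge\sum_{j<n}P(E_j)\ge P(F_n)\sum_{j<n}\frac{cq}{n-j}\ge c\,q\,P(F_n)\log n.\qquad\square$$

**Lemma 4.4.** *There is a constant $C_1$ with the following property. Suppose that $|\Lambda_\ell|\le\sqrt K$, $T\ge m$, $\mu(\ell,T)\ge\mu\ge8d$ and*
$$T':=T\exp\big(C_1(\sqrt L+L/\mu)\big)\le N/L.$$
*Then $\mu(16\ell,T')\ge2\mu$.*

*Proof.* We use the outer part of the cloud to create new sources, and count only the inner parts of their clouds.

Let $r\ge1$ be the smallest integer for which $V=\{y:0<\|y\|\le r\}$ satisfies $p_T(V)\ge\mu/2$. By minimality and symmetry, the set $W=\{y\in\Lambda_\ell:y_1\ge r\}$ satisfies $p_T(W)\ge\mu/(4d)\ge2$.

Choose $n\ge2$, with $\log n\le C(1+L/\mu)$, so that the bound in Lemma 4.3 is at most $1/150$. Define
$$t_{16}=T,\qquad h_j=\lceil Kt_{j+1}\rceil,\qquad t_j=2Bnh_j\qquad(j=15,14,\ldots,1).$$
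Consider 16 consecutive stages of lengths $t_1,\ldots,t_{16}$. Their total length is at most $2t_1$, which is at most $T'$ if $C_1$ is large enough.

Put $x_0=0$. At the start of stage $j\le15$, provided the earlier stages have succeeded, launch a cloud of radius $\ell$ at $x_{j-1}$. The stage *succeeds* if, at its end, some site of $x_{j-1}+W$ has load greater than $h_j/2$ in that cloud. Let $x_j$ be the first such site. By Lemma 4.3, all 15 stages succeed with probability at least $9/10$.

The time remaining after stage $j$ is at most $2t_{j+1}\le2h_j/K$. Start a chain $X$ from $\lceil h_j/2\rceil$ at the end of this stage, driven by the marks $\bullet$ and $\times$ at $x_j$. By Lemma 3.2, it stays above $h_j/4\ge m$ for the remaining time, except with probability $C/K$. So, outside an event of probability $C/K$, induction on $j$ shows that the cloud of radius $16\ell$ has load at least $m$ at each $x_j$ found, from the end of stage $j$ to the end of stage 16. It therefore dominates all the clouds that we launch.

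If the first 15 stages succeed, launch five clouds of radius $\ell$, at $x_3,x_6,\ldots,x_{15}$, at the start of stage 16. The five corresponding sets $x_j+V$ are disjoint and avoid the origin. Given the past, each of these clouds has on average at least $\mu/2$ infected sites in its own set at the end of the stage. Subtracting the contribution of the exceptional event, we find
$$\mu(16\ell,T')\ge\frac9{10}\cdot\frac{5\mu}2-5\sqrt K\cdot\frac CK\ge2\mu.\qquad\square$$

*Iteration.* Fix $s\in(\sigma_d,\sigma)$, and then $\mu_0\ge8d$ such that
$$e^s+2C_1/\mu_0<e^\sigma.\tag{14}$$
Since $\chi(s)=\infty$, there is $\ell_0$ with $\sum_{x\ne0}u^{\Lambda_{\ell_0}}_{\{0\}}(s,x)>\mu_0$. Put $T_0=La_s=\exp(Le^s)\ge m$. As $P(S_{a_s}>T_0)\to0$, Lemma 3.4 gives $\mu(\ell_0,T_0)\ge\mu_0$.

Apply Lemma 4.4 with $\mu=\mu_0,2\mu_0,4\mu_0,\ldots$, a total of $\lceil2\log_2L\rceil$ times. We obtain $\ell$ and $T$ such that
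$$\mu(\ell,T)\ge L^2,\qquad\ell=O(L^8),\qquad\log T\le(e^s+2C_1/\mu_0)L+O(\sqrt L\log L).$$
By (14), these bounds show that the hypotheses of Lemma 4.4 hold at every step. They also show that $h=\lceil KT\rceil$ is at most $N/L$. Put $t=2Bh$.

*Comparison with oriented percolation.* For $\omega\in\{-1,1\}^d$, let
$$W_\omega=\{y\in\Lambda_\ell:\omega_1y_1\ge1\text{ and }\omega_iy_i\ge0\text{ for all }i\}.$$
By symmetry, $p_T(W_\omega)\ge L^2/(d2^d)$.

Call $[jt,(j+1)t]$ period $j$. Let $\mathcal E(x,j,\omega)$ be the event that, in the cloud launched at $(x,jt)$, some site of $x+W_\omega$ has load at least $m$ throughout period $j+1$. By Lemma 4.2, this event has probability at least $1-2e^{-cL}$.

Say that $x$ is *active* in period $j$ if its load in the IRP on $\mathbb Z^d$ is at least $m$ throughout that period. If $x$ is active in period $j$ and $\mathcal E(x,j,\omega)$ occurs, then some $y\in x+W_\omega$ is active in period $j+1$. Indeed, the IRP dominates the cloud at time $(j+1)t$. During period $j+1$, the load of the cloud at $y$ is positive and so is changed only by the marks $\bullet$ and $\times$ at $y$. Hence the domination persists at $y$.

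For integers $z$ and $n\ge0$ with $z+n$ even, declare $(z,n)$ *open* if $\mathcal E(x,j,\omega)$ occurs for all $x\in\ell ze_1+\Lambda_{2\ell}$, all $n\ell\le j<(n+1)\ell$ and all $\omega$. Here $e_1$ is the first unit vector. This event has probability at least $1-C\ell^{d+1}e^{-cL}$, which tends to 1. It depends only on the marks in
$$(\ell ze_1+\Lambda_{3\ell})\times[n\ell t,(n+2)\ell t],$$
so the open sites form a 6-dependent field.

Let $I_z=\ell ze_1+\Lambda_\ell$. Suppose that $(z,n)$ is open and that a site of $I_z$ is active in period $n\ell$. Make $\ell$ successive steps between active sites, choosing $\omega$ each time so that every coordinate moves in the direction of the center of $I_{z+1}$. A coordinate that is within $\ell$ of its target remains so, and the first coordinate gains at least 1 per step until it is within $\ell$ of its target. The path therefore stays in $\ell ze_1+\Lambda_{2\ell}$, and a site of $I_{z+1}$ is active in period $(n+1)\ell$. The same holds for $I_{z-1}$.

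In oriented percolation with a fixed range of dependence, the probability of an infinite open path from the origin tends to 1 as the density tends to 1 ([8], Section 4). By Lemma 3.2, if the IRP starts from $\kappa\delta_0$, then the origin is active in period 0 with probability tending to 1. So the IRP started from $\kappa\delta_0$ survives with positive probability. Starting from $\delta_0$, the load of the origin reaches $\kappa$ with positive probability, so an epidemic may occur. This completes the proof of Theorem 2. $\square$

## 5. Proof of Theorem 3

We bound the solution of (2) from both sides, using (12).

*An upper bound on $u$.* Fix a finite set $\Lambda$. Let $U(s)$ be the matrix with zero diagonal and entries $U(z,x)=u^\Lambda_{\{z\}}(s,x)$ for $x\ne z$. Then $U(0)$ is the adjacency matrix $J_\Lambda$ of $\Lambda$. Since $u_{\{z,y\}}-u_{\{z\}}\le u_{\{y\}}$, equation (2) gives the entrywise inequality
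$$U'\le U+U^2.$$
The right side is nondecreasing in each entry of the nonnegative matrix $U$. So, as long as $2d(e^s-1)<1$, the matrix $U$ is bounded by the solution $e^sJ_\Lambda(I-(e^s-1)J_\Lambda)^{-1}$ of the corresponding equation. Writing $J$ for the adjacency matrix of $\mathbb Z^d$, we get
$$u(s,x)\le\sum_{k\ge1}e^s(e^s-1)^{k-1}J^k(0,x),\qquad x\ne0.$$
Now $\sum_xJ^k(0,x)=(2d)^k$ and $\sum_x|x|^2J^k(0,x)=k(2d)^k$. Hence, when $2d(e^s-1)<1$,
$$\chi(s)<\infty\qquad\text{and}\qquad v(s):=\sum_x|x|^2u(s,x)\le\frac{2de^s}{(1-2d(e^s-1))^2}.\tag{15}$$
In particular $\sigma_d\ge\log(1+1/(2d))$, that is, $\alpha_d\le2d/(2d+1)$.

*A lower bound on the growth of $\chi$.* Use $u_{\{0,y\}}\ge u_{\{0\}}\vee u_{\{y\}}$ in the integrated form of (2), and let $\Lambda\uparrow\mathbb Z^d$. By Fatou's lemma, for $s_1<s_2<\sigma_d$,
$$\chi(s_2)-\chi(s_1)\ge\int_{s_1}^{s_2}\sum_{y\ne0}u(s,y)\,\Phi(s,y)\,ds,\tag{16}$$
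where
$$\Phi(s,y)=\sum_x\big(u(s,x-y)-u(s,x)\big)^+.$$
Along each line $x+\mathbb Zy$, the function $u(s,\cdot)$ tends to 0 at infinity. The contribution of that line to $\Phi(s,y)$ is therefore at least the maximum of $u(s,\cdot)$ on it. Thus
$$\Phi(s,y)\ge\sum_{x\in\Pi}u(s,x)\tag{17}$$
for every set $\Pi$ that meets each such line at most once.

First take $\Pi=\{x:0\le x\cdot y<|y|^2\}$. This set contains the origin, where $u=1$. It also contains at least one of $\pm x$ whenever $0<|x|\le|y|$ and $x\ne\pm y$. Since $u(s,\cdot)$ is even and at most 1,
$$\Phi(s,y)\ge\frac12\sum_{0<|x|\le|y|}u(s,x).$$
So the integrand in (16) is at least $\chi(s)^2/4$. Comparison with the corresponding differential equation gives $1/\chi(s_2)\le1/\chi(s_1)-(s_2-s_1)/4$. Hence
$$\sigma_d\le s+4/\chi(s)\qquad\text{for all }s<\sigma_d.\tag{18}$$
As $\chi(0)=2d$, we obtain $\sigma_d\le2/d$, that is, $\alpha_d\ge e^{-2/d}$.

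*High dimensions.* Fix $\varepsilon\in(0,1)$ and let $s_*=(1-\varepsilon)/(2d)$. For large $d$, (15) shows that $s_*<\sigma_d$ and that $4v(s)/d\le C_\varepsilon$ on $[0,s_*]$, where $C_\varepsilon$ does not depend on $d$.

Now take $\Pi=\{x:|x\cdot y|<|y|^2/2\}$. By Chebyshev's inequality and lattice symmetry,
$$\sum_{x\notin\Pi}u(s,x)\le\frac4{|y|^4}\sum_x(x\cdot y)^2u(s,x)=\frac{4v(s)}{d|y|^2}\le C_\varepsilon.$$
Since $\chi(s)\ge2d$, it follows from (17) that the integrand in (16) is at least $(1-C_\varepsilon/d)\chi(s)^2$ on $[0,s_*]$. Therefore
$$\frac1{\chi(s_*)}\le\frac1{2d}-\Big(1-\frac{C_\varepsilon}d\Big)s_*=\frac{\varepsilon+o(1)}{2d}.$$
By (18), $2d\sigma_d\le1+3\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary and $\sigma_d\ge\log(1+1/(2d))$, we conclude that $\sigma_d\sim1/(2d)$. Hence $1-\alpha_d\sim1/(2d)$. $\square$
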